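\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ball}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Index Theorem for Monomial Ideals]{A Short Proof of the Index Theorem for Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the resolution theorem and the index formula of Douglas, Jabbari, Tang and Yu for monomial ideals in the Bergman space. Both follow from one finite orthogonal decomposition of the Bergman space, on each piece of which the resolution is exterior multiplication by a fixed vector.
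\end{abstract}
\maketitle

\section{Introduction}

Let $\cH=L^2_a(\ball^m)$ be the Bergman space of the unit ball of $\C^m$, regarded as a Hilbert module over $A=\C[z_1,\dots,z_m]$. A monomial ideal $I\subseteq A$ gives two further Hilbert modules, its closure $\overline I$ and the quotient $Q_I=\cH/\overline I$. By work of Arveson \cite{Ar} and Douglas \cite{Do1,Do2}, both are essentially normal. The Toeplitz algebra $\mathfrak T(Q_I)$, generated by the identity, the module action and the compact operators $\mathcal K$, is therefore an extension
\[
0\longrightarrow\mathcal K\longrightarrow\mathfrak T(Q_I)\longrightarrow C(\sigma^e(Q_I))\longrightarrow 0,
\]
where $\sigma^e$ denotes the joint essential spectrum.

Douglas, Jabbari, Tang and Yu \cite{DJTY} computed the $K$-homology class of this extension by resolving $\overline I$. The terms of their resolution, which they call Bergman space like, are finite direct sums of \emph{box modules}, that is, of quotients of $\cH$ by ideals generated by powers of some of the variables. They prove exactness by induction on the number of boxes, with a mapping cone and several cases. They then cut the resolution into short exact sequences, and analyze these with a theorem of Douglas on essential normality, polar decompositions and the Fuglede--Putnam theorem. The same complex is used on other domains in \cite{JT,Ja}.

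These steps can be avoided, and the reason is already visible for $I=\langle z_1^2z_2^2\rangle\subset\C[z_1,z_2]$. The exponents of the monomials outside $I$ fill the two boxes $\{n_1\le1\}$ and $\{n_2\le1\}$. Sort all monomials by the boxes in which their exponents lie. This splits $\cH$ into four orthogonal pieces. On each piece the complex of \cite{DJTY} is that piece tensored with one of
\[
\C\to0\to0,\qquad \C\xrightarrow{\ 1\ }\C\to0,\qquad
\C\xrightarrow{\,x\mapsto(x,x)\,}\C^2\xrightarrow{\,(x,y)\mapsto y-x\,}\C,
\]
according as the exponents lie in no box, in one, or in both. The first piece is $\overline I$, and the other complexes are exact. This is not a splitting of modules. However, exactness does not involve the module structure, and the splitting does respect that structure modulo compact operators, which is all that $K$-homology sees.

We show that this argument works for every monomial ideal, and so reprove the two main results of \cite{DJTY} with the same modules and the same maps.

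\begin{theorem}\label{thm:main}
For every monomial ideal $I\subseteq A$ there is an exact sequence
\[
0\longrightarrow\overline I\hookrightarrow\cA_0=L^2_a(\ball^m)\xrightarrow{\Psi_0}\cA_1\xrightarrow{\Psi_1}\cdots\xrightarrow{\Psi_{k-1}}\cA_k\longrightarrow0
\]
in which each $\cA_q$ is a finite direct sum of box modules, each $\cA_q$ is essentially normal, and each $\Psi_q$ is a bounded $A$-module morphism.
\end{theorem}

\begin{theorem}\label{thm:index}
The modules $\overline I$ and $Q_I$ are essentially normal. The space $X=\sigma^e(\cA_1)\cup\dots\cup\sigma^e(\cA_k)$ equals $\sigma^e(Q_I)$, and in $K_1(X)$ we have
\[
[\mathfrak T(Q_I)]=\sum_{q=1}^k(-1)^{q-1}[\mathfrak T(\cA_q)].
\]
\end{theorem}

From the literature we use only the norms of the monomials, Hilbert's basis theorem, and the basic properties of $K_1$ stated in Section \ref{sub:K}. In particular we do not use the recent proofs of the homogeneous Arveson--Douglas conjecture \cite{BD,DFT}.

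Several ingredients have earlier sources. The boxes, the covering by boxes and the complex are those of \cite{DJTY}. The commutator estimate in Lemma \ref{lem:compact} is also there, and goes back to \cite{Ar,Do1}. In commutative algebra, resolutions by sums of boxes are Miller's irreducible resolutions \cite{Mi}, and it is standard to test a monomial complex one multidegree at a time against a simplex, as is done for the Taylor complex \cite{BPS}. The $K$-homology classes of projections that commute with a representation modulo compact operators are studied in \cite{DW}. Our contribution is to group the multidegrees into finitely many cells and to use this one decomposition for both theorems. Exactness then needs no induction and no norm estimate, and the index formula becomes the identity $(1-1)^r=0$ for $r\ge1$.

Section \ref{sec:box} introduces the box modules and proves the only analytic lemma. Section \ref{sec:res} constructs the resolution and proves both theorems. Section \ref{sec:ex} treats an example and spaces other than $L^2_a(\ball^m)$.

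\section{Box Modules and Their Toeplitz Operators}\label{sec:box}

In this section we attach a tuple of operators to each set of exponents and show that, for the sets we need, it is additive modulo compact operators.

\subsection{Notations}\label{sub:not}

Let $\N=\{0,1,2,\dots\}$, and let $\delta_1,\dots,\delta_m$ be the unit vectors of $\N^m$. For normalized volume measure, the monomials form an orthogonal basis of $\cH$ with $\|z^n\|^2=m!\,n!/(m+|n|)!$; see \cite{Zh}. In the orthonormal basis $u_n=z^n/\|z^n\|$, multiplication by $z_j$ is the operator
\[
T_ju_n=w_j(n)\,u_{n+\delta_j},\qquad w_j(n)^2=\frac{n_j+1}{|n|+m+1}.
\]
For $E\subseteq\N^m$, let $\cH(E)$ be the closed span of $\{u_n:n\in E\}$, and let $P_E$ be the orthogonal projection onto it. We always equip $\cH(E)$ with the compressions $P_ET_j|_{\cH(E)}$, $j=1,\dots,m$.

\begin{definition}
A \emph{slab} is a set $\{n\in\N^m:n_i\le b\}$ with $1\le i\le m$ and $b\in\N$. A \emph{box} is a finite intersection of slabs, the empty intersection being $\N^m$. A \emph{box module} is a space $\cH(B)$ with $B$ a box.
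\end{definition}

The complement of a box $B$ is stable under adding $\delta_j$. So $\cH(B)^\perp$ is a submodule, and $\cH(B)$ is the quotient module $\cH/\cH(B)^\perp$. If $B'$ is another box, then
\begin{equation}\label{eq:quot}
P_{B'}:\cH(B)\longrightarrow\cH(B\cap B')
\end{equation}
is the canonical map from one quotient of $\cH$ onto a further quotient. Hence it is a contractive module morphism.

\subsection{Essential normality}

A tuple of operators is \emph{essentially normal} if its image in the Calkin algebra generates a commutative $C^*$-algebra. For Hilbert spaces $M,M'$ equipped with $m$-tuples, we write $M\approx M'$ if some unitary $M\to M'$ intertwines the tuples modulo compact operators. Let $\mathcal R$ be the Boolean algebra of subsets of $\N^m$ generated by the slabs.

\begin{lemma}\label{lem:compact}
For every $E\in\mathcal R$, the tuple on $\cH(E)$ is essentially normal. If $E$ is the disjoint union of $E_1,\dots,E_r\in\mathcal R$, then $\cH(E)\approx\cH(E_1)\oplus\dots\oplus\cH(E_r)$.
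\end{lemma}

\begin{proof}
An operator $u_n\mapsto c_nu_{n+\gamma}$, with $\gamma\in\mathbb Z^m$ fixed, is compact if $c_n\to0$ as $|n|\to\infty$. The commutator $[T_i^*,T_j]$ has this form with $\gamma=\delta_j-\delta_i$. Writing $d=|n|+m$, its coefficients are
\[
c_n=\frac{d-n_j}{d(d+1)}\quad(i=j),\qquad
c_n=-\frac{\sqrt{n_i(n_j+1)}}{d(d+1)}\quad(i\ne j),
\]
so $|c_n|\le1/d$. Thus $(T_1,\dots,T_m)$ is essentially normal.

For a slab $L=\{n_i\le b\}$, the vector $[T_j,P_L]u_n$ is zero unless $j=i$ and $n_i=b$. In that case it is $w_i(n)u_{n+\delta_i}$, with $w_i(n)^2=(b+1)/(|n|+m+1)\to0$. Hence $[T_j,P_L]$ is compact. Since $P_{E\cap F}=P_EP_F$ and $P_{\N^m\setminus E}=1-P_E$, the commutator $[T_j,P_E]$ is compact for every $E\in\mathcal R$.

In the Calkin algebra, compression by $P_E$ is therefore a $*$-homomorphism on the commutative $C^*$-algebra generated by the $T_j$. This gives the first assertion. The second holds because the off-diagonal blocks $P_{E_s}T_jP_{E_t}=P_{E_s}[T_j,P_{E_t}]$, $s\ne t$, are compact.
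\end{proof}

\subsection{Geometry of a box module}

The following description from \cite{DJTY} explains the term ``Bergman space like''; the proofs below do not use it. After reordering the variables, a box is $B=\{n_1\le b_1,\dots,n_r\le b_r\}$. Write $n=(\beta,n')\in\N^r\times\N^{m-r}$. Then
\[
\|z^n\|^2=\frac{m!\,\beta!}{(m+|\beta|)!}\cdot\frac{n'!\,(m+|\beta|)!}{(m+|\beta|+|n'|)!}.
\]
The first factor does not depend on $n'$. The second is the squared norm of $(z')^{n'}$ in the Bergman space of $\ball^{m-r}$ with normalized weight $(1-|z'|^2)^{r+|\beta|}$, which we take to be $\C$ if $r=m$. So, up to constants, the Taylor coefficients in $z_1,\dots,z_r$ identify $\cH(B)$ unitarily with a direct sum of weighted Bergman spaces on $\ball^{m-r}$, one for each $\beta\le b$.

\section{The Resolution and Its Cells}\label{sec:res}

We first define the complex, and then derive both theorems from its decomposition into cells.

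\subsection{The modules}

By Hilbert's basis theorem, $I$ is generated by finitely many monomials $z^{\alpha^1},\dots,z^{\alpha^l}$, and it is spanned by their monomial multiples. The exponents of the monomials outside $I$ therefore form the set
\[
Y=\bigcap_{s=1}^l\ \bigcup_{j:\,\alpha^s_j>0}\{n:n_j\le\alpha^s_j-1\},
\]
and we have $\overline I=\cH(\N^m\setminus Y)$ and $Q_I\cong\cH(Y)$. Distributing the intersection over the unions gives
\[
Y=B_1\cup\dots\cup B_k
\]
with boxes $B_1,\dots,B_k$. Fix any such covering. (For $I=A$ we have $k=0$.)

For $S=\{i_1<\dots<i_q\}\subseteq\{1,\dots,k\}$, put $B_S=B_{i_1}\cap\dots\cap B_{i_q}$ and $e_S=e_{i_1}\wedge\dots\wedge e_{i_q}$, where $e_1,\dots,e_k$ is the standard basis of $\C^k$. In particular $B_\emptyset=\N^m$ and $e_\emptyset=1$. Declare the $e_S$ orthonormal, and define
\[
\cA_q=\bigoplus_{|S|=q}\cH(B_S)\otimes e_S\ \subseteq\ \cH\otimes\Lambda^q\C^k,
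\]
with the module structure of a direct sum of box modules. Then $\cA_0=\cH$ and $\cA_q=0$ for $q>k$. Each $\cA_q$ is essentially normal by Lemma \ref{lem:compact}.

\subsection{The morphisms}

Define $\Psi_q:\cA_q\to\cA_{q+1}$ by
\begin{equation}\label{eq:psi}
\Psi_q(f\otimes e_S)=\sum_{i=1}^kP_{B_i}f\otimes(e_i\wedge e_S),\qquad f\in\cH(B_S).
\end{equation}
Here $e_i\wedge e_S=0$ if $i\in S$. Otherwise $e_i\wedge e_S=(-1)^{t-1}e_{S\cup\{i\}}$, where $t$ is the position of $i$ in $S\cup\{i\}$. So $\Psi_q$ is a finite matrix whose nonzero entries are, up to sign, maps of the form \eqref{eq:quot}. Hence it is a bounded module morphism. It is the map defined in \cite[Section 3.2]{DJTY}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

Only exactness remains. For $J\subseteq\{1,\dots,k\}$, define the \emph{cell}
\[
E_J=\{n\in\N^m:\ n\in B_i\text{ for }i\in J,\ \ n\notin B_i\text{ for }i\notin J\}\in\mathcal R .
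\]
The $2^k$ cells, some of which may be empty, partition $\N^m$, and
\begin{equation}\label{eq:cells}
B_S=\bigsqcup_{J\supseteq S}E_J,\qquad Y=\bigsqcup_{J\ne\emptyset}E_J.
\end{equation}
Let $\C^J$ be the span of $\{e_i:i\in J\}$. Insert \eqref{eq:cells} in the definition of $\cA_q$ and exchange the two finite sums. This gives an orthogonal decomposition of Hilbert spaces
\begin{equation}\label{eq:split}
\cA_q=\bigoplus_J\cH(E_J)\otimes\Lambda^q\C^J .
\end{equation}
On $\cH(E_J)$, the projection $P_{B_i}$ is $1$ if $i\in J$ and $0$ if $i\notin J$. So on the $J$-th summand, \eqref{eq:psi} reads
\[
\Psi_q(f\otimes\xi)=f\otimes(v_J\wedge\xi),\qquad v_J=\sum_{i\in J}e_i .
\]
Thus $(\cA_\bullet,\Psi)$ is the finite direct sum of the complexes $\cH(E_J)\otimes(\Lambda^\bullet\C^J,\,v_J\wedge)$. They are complexes because $v_J\wedge v_J=0$.

The summand with $J=\emptyset$ is $\cH(E_\emptyset)=\overline I$, placed in degree $0$, with zero differential.

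If $J\ne\emptyset$, let $\iota$ be contraction with a linear functional on $\C^J$ that takes the value $1$ at $v_J$. Then
\[
\iota(v_J\wedge\xi)+v_J\wedge\iota(\xi)=\xi\qquad(\xi\in\Lambda^\bullet\C^J).
\]
Hence every $x$ in the $J$-th summand with $\Psi x=0$ satisfies $x=\Psi\big((1\otimes\iota)x\big)$, and in degree $0$ this says $x=0$. So this summand is exact in every degree.

Adding up, $\ker\Psi_0=\overline I$ and $\ker\Psi_q=\operatorname{Im}\Psi_{q-1}$ for $1\le q\le k$. Since $\Psi_k=0$, the map $\Psi_{k-1}$ is onto. \qed

\subsection{The $K$-homology class}\label{sub:K}

We recall the facts needed from Brown--Douglas--Fillmore theory \cite{BDF}. Let $M$ be a separable Hilbert space with an essentially normal $m$-tuple, and let $\sigma^e(M)\subset\C^m$ be the joint spectrum of the tuple in the Calkin algebra. For a compact set $X\supseteq\sigma^e(M)$, functional calculus maps $C(X)$ to the Calkin algebra and defines an element $[M]$ of the abelian group $K_1(X)=\operatorname{Ext}(X)$. This is the class $[\mathfrak T(M)]$ of the Toeplitz extension, pushed forward to $X$. If $\dim M<\infty$, then $\sigma^e(M)=\emptyset$ and $[M]=0$. Both $\sigma^e(M)$ and $[M]$ are invariant under $\approx$, and
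\[
\sigma^e(M\oplus M')=\sigma^e(M)\cup\sigma^e(M'),\qquad [M\oplus M']=[M]+[M'].
\]

\begin{proof}[Proof of Theorem \ref{thm:index}]
Since $Y\in\mathcal R$, Lemma \ref{lem:compact} shows that $\overline I=\cH(\N^m\setminus Y)$ and $Q_I\cong\cH(Y)$ are essentially normal. Apply the same lemma to the partitions \eqref{eq:cells}. A set $J$ has $\binom{|J|}{q}$ subsets of size $q$, so for $1\le q\le k$,
\[
Q_I\approx\bigoplus_{J\ne\emptyset}\cH(E_J),\qquad
\cA_q\approx\bigoplus_{J\ne\emptyset}\cH(E_J)^{\oplus\binom{|J|}{q}} .
\]
Every nonempty $J$ occurs when $q=1$, and therefore $X=\bigcup_{J\ne\emptyset}\sigma^e(\cH(E_J))=\sigma^e(Q_I)$. In particular each $[\cH(E_J)]$ with $J\neq\emptyset$ is defined in $K_1(X)$. For such $J$ we have $\sum_{q=1}^k(-1)^{q-1}\binom{|J|}{q}=1-(1-1)^{|J|}=1$. Hence
\[
\sum_{q=1}^k(-1)^{q-1}[\cA_q]=\sum_{J\ne\emptyset}[\cH(E_J)]=[Q_I].\qedhere
\]
\end{proof}

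\section{Examples}\label{sec:ex}

We work out the cells for one family of ideals, and then vary the ambient space.

\subsection{The ideal $\langle z_1^az_2^d,\,z_1^cz_2^b\rangle\subset\C[z_1,z_2]$}

Let $0<a<c$ and $0<b<d$. The set $Y$ is covered by
\[
B_1=\{n_1<a\},\qquad B_2=\{n_2<b\},\qquad B_3=\{n_1<c,\ n_2<d\}.
\]
The box $B_3$ is finite and contains $B_1\cap B_2$. So the only infinite cells in $Y$ are
\[
E_{\{1\}}=\{n_1<a,\ n_2\ge d\},\qquad E_{\{2\}}=\{n_1\ge c,\ n_2<b\}.
\]
On $E_{\{1\}}$ we have $w_1(n)\to0$ and $w_2(n)\to1$ as $|n|\to\infty$. Modulo compact operators, $z_1$ therefore acts on $\cH(E_{\{1\}})$ as $0$, and $z_2$ acts as the unilateral shift of multiplicity $a$. The other cell is symmetric. Thus $X$ is the disjoint union of the unit circles of the two axes, and
\[
[\mathfrak T(Q_I)]=b\,\tau_1+a\,\tau_2,
\]
where $\tau_j$ is the class of the unilateral shift over the circle in the $z_j$-axis.

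\subsection{Other weights}

Let $\cH$ be any Hilbert $A$-module in which the monomials form an orthogonal basis, and define box modules as in Section \ref{sub:not}. The construction of the complex and the proof of its exactness did not use the values $w_j(n)$, so they are unchanged.

Suppose also that $\cH$ is essentially normal. The only other fact used in Lemma \ref{lem:compact} is that $w_i(n)\to0$ as $|n|\to\infty$ with $n_i=b$ fixed. This follows from the telescoping sum
\[
w_i(n)^2=\sum_{t=0}^{b}\big\langle[T_i^*,T_i]u_{n-t\delta_i},\,u_{n-t\delta_i}\big\rangle,
\]
because the diagonal entries of a compact operator tend to $0$. So both theorems hold for $\cH$. This is the generality in which Douglas \cite{Do1} proved essential normality. It includes the weighted Bergman spaces, the Hardy space and the Drury--Arveson space of the ball. It also recovers the resolution and index formula of \cite{JT} for egg domains from the essential normality of their Bergman spaces, which is proved there.

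\end{document}
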